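\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\seff}{\sin^2\theta_w^{\rm eff}}
\newcommand{\M}{{\cal M}}
\newcommand{\D}{{\cal D}}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{document}

\begin{center}
{\Large\bf Precision Tests with Strongly Interacting Doublets:\\[4pt]
the Signs of $\eps_1$ and $\eps_2$ and the Top Mass Limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The isospin-violating oblique corrections from fermion doublets with a new
gauge interaction of arbitrary strength are studied. At leading order in the
number of colours, and with the high-energy behaviour that underlies the Adler
sum rule, the $\rho$ parameter is written as an integral of squared
amplitudes. It is shown that $\delta\eps_1\ge0$ and $\delta\eps_2\le0$, that is
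$T\ge0$ and $U\ge0$, for all fermion masses. Veltman's one-loop positivity is
thus extended to strong coupling. Such doublets cannot hide a heavy top quark
in the precision data. Within the same approximations, present measurements
give $m_t<180.4$ GeV at 95\% confidence level for any value of $S$.
\end{abstract}

\section{Introduction}

Before the top quark was observed, electroweak (EW) precision data had placed
its mass at $164\pm27$ GeV, as reviewed by Mele \cite{mele}. The same method now
gives $173.6\pm1.5$ GeV \cite{gfit}. Both numbers assume that only Standard
Model particles run in the loops. The top is seen mainly through the
isospin-violating parameters $\eps_1$ and $\eps_2$ \cite{ab}, or equivalently
$T$ and $U$ \cite{pt}. A new sector that lowered $\eps_1$ would compensate for a
heavier top. Even an upper limit on $m_t$ therefore needs information on the
sign of the new contributions. This is hardest to obtain for technicolour-like
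sectors, whose poor calculability was stressed in ref.~\cite{mele}.

At weak coupling much is known. A doublet of free Dirac fermions raises
$\eps_1$ \cite{velt}. Other representations were examined at one loop in
ref.~\cite{ejv}, and Majorana masses can give the opposite sign \cite{maj}.
The QCD corrections to the top contribution have been computed through four
loops \cite{four}. At strong coupling, the usual practice is to insert dynamical
masses in the free formula and treat the outcome as an estimate \cite{chiv}.
Dispersion relations express $T$ through differences of positive quantities
\cite{gu}, and leave its sign open. The Euclidean inequalities of vector-like
theories \cite{wit} and the recent large-$N$ positivity bounds \cite{boot}
concern other observables. I know of no derivation of the sign of $T$ or $U$
for a strongly coupled doublet.

Here I give one for planar gauge theories, with no expansion in the coupling,
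in the masses or in their splitting. The tool is the current-algebra sum rule
of Adler, Fubini, Dashen and Gell-Mann \cite{adler}. It is combined with the
absence of exotic channels at large $N$, as in ref.~\cite{boot}. One
intermediate step resembles the relation of Glashow and Weinberg \cite{gw}
between a form factor and three decay constants. The new element is a choice of
external sources for which the sum rule contains two-point functions only.

Section 2 fixes the notation and the hypotheses. The sum rule is derived in
section 3 and compared with one-loop results in section 4. The signs of the
oblique parameters are obtained in section 5, and the limit on the top mass in
section 6.

\section{Self-energies of a strongly interacting doublet}

\subsection{Currents and masses}

Consider an SU($N$) gauge theory with Dirac fermions $q_i$ in the fundamental
representation. Their masses $m_i$ are real and may have either sign. For two
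distinct flavours, define
\begin{equation}
i\!\int\! d^4x\,e^{iqx}\langle T\,\bar q_i\gamma^\mu q_j(x)\,
\bar q_j\gamma^\nu q_i(0)\rangle
=g^{\mu\nu}\,\Pi(m_i,m_j;Q^2)+q^\mu q^\nu(\dots),
\label{pi}
\end{equation}
with $Q^2=-q^2$. The function $\Pi$ is symmetric in the two masses and is
unchanged when both are reversed. The substitution $q_j\to\gamma_5q_j$ reverses
$m_j$ and exchanges the vector and axial currents. The left-handed currents
thus have the self-energy
\begin{equation}
\Pi_L(m,m')=\tfrac14\left[\Pi(m,m')+\Pi(m,-m')\right].
\end{equation}

Let two flavours, with masses $m_u$ and $m_d$, have their left-handed
components in an SU(2) doublet and their right-handed components in singlets.
The hypercharge is arbitrary. The masses may come from a Higgs field or from
extended technicolour, and may be large or small compared with the strong
scale. The isospin-violating self-energy is
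\begin{equation}
\Delta(Q^2)\equiv4(\Pi_{11}-\Pi_{33})
=2\Pi_L(m_u,m_d)-\Pi_L(m_u,m_u)-\Pi_L(m_d,m_d).
\label{delta}
\end{equation}
I have dropped the annihilation diagrams in $\Pi_{33}$, which are of relative
order $1/N$. When the new states are well above the $Z$, one has \cite{ab,pt}
\begin{equation}
\delta\eps_1=\alpha T=\frac{\Delta(0)}{v^2},\qquad
\delta\eps_2=-\frac{\alpha U}{4s_w^2}=\frac{g^2}{4}\,\Delta'(0),
\label{eps}
\end{equation}
where $v\simeq246$ GeV and the prime denotes $d/dQ^2$.

\subsection{The planar limit}

The flavours that couple to the external sources will be called {\it valence}
flavours. Besides unitarity and causality, three hypotheses are used.

\medskip
$\bullet$ {\bf (H1)} We work at leading order in $1/N$ \cite{thooft}, with a
finite number of valence flavours. Other fields may be present if they are
blind to valence flavour. They may include a number of fundamental fermions
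proportional to $N$ \cite{ven}, so that walking and mass-deformed conformal
theories are covered. A connected Green function of valence bilinears is then
given by one valence loop bounding a planar diagram. It is singular only in
channels formed by insertions that are adjacent on the loop. At this order,
further valence flavours can be added without changing it, and the anomaly of
the $\gamma_5$ substitution has no effect.

\medskip
$\bullet$ {\bf (H2)} Lorentz invariance, parity and the vector flavour
symmetries are not spontaneously broken. For $m_i\ne0$, all states that carry
valence flavour are massive. Vanishing masses are understood as limits.

\medskip
$\bullet$ {\bf (H3)} Flavour-exchange amplitudes grow more slowly than the first
power of $s$ at fixed momentum transfer. Precisely, the function $R(\lambda)$
in eq.~(\ref{ward}) below vanishes at infinity.

\medskip
Hypothesis (H3) is the no-subtraction assumption behind the Adler sum rule. It
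is standard in large-$N$ dispersion theory \cite{boot}, and I do not prove it.
The exchange of a Regge trajectory with intercept $\alpha_0$ gives
$R\sim\lambda^{\alpha_0-1}$. In QCD $\alpha_0\simeq0.5$, while the two-fermion
exchange of perturbation theory has $\alpha_0=0$ up to logarithms.

\section{A positive sum rule}

Take finitely many points $\Phi_a=(m_a,\kappa_a)$ in three dimensions, where
$m_a\neq0$ is a mass and $\kappa_a$ is a momentum in the $(x^1,x^2)$ plane. Write
\begin{equation}
\Pi_{ab}=\Pi\big(m_a,m_b;|\kappa_a-\kappa_b|^2\big).
\end{equation}
Let the complex numbers $c_a$ satisfy
\begin{equation}
\sum_ac_a=0,\qquad\sum_ac_a\Phi_a=0 .
\label{cond}
\end{equation}
We are going to show that (H1)--(H3) imply
\begin{equation}
\boxed{\;-\sum_{a,b}c_b^*c_a\,\Pi_{ab}
=\frac1{2\pi}\int_0^\infty ds\;{\rm Im}\,\M(s)\;\ge\;0\;}
\label{main}
\end{equation}
where $\M$ is a forward amplitude defined below. The ultraviolet subtractions of
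$\Pi$ are multiples of $(m_a-m_b)^2$ and of $Q^2$. They cancel on the left-hand
side because of eq.~(\ref{cond}).

\subsection{Sources and absorptive part}

Introduce one valence flavour for each point $\Phi_a$. Add two more, labelled
$0$ and $r$, with $\Phi_0=\Phi_r=(M,0,0)$ and any $M\ne0$. Their Lagrangian is
\begin{equation}
{\cal L}=\bar q\left(i\gamma^\mu\nabla_\mu+\gamma^\alpha A_\alpha
-\Gamma\cdot\Phi\right)q,\qquad\Gamma=(1,\gamma^1,\gamma^2).
\end{equation}
Here $\nabla$ contains the gluons and $\alpha=0,3$. The external fields
$A_\alpha$ and $\Phi$ are flavour matrices that depend only on $x^0$ and $x^3$.
The unperturbed background is $A=0$ and $\Phi=\bar\Phi$, the diagonal matrix with
entries $\Phi_i$.

A constant $\kappa_i$ is removed by a phase rotation of $q_i$. Its only effect is
to inject the transverse momentum $\kappa_i-\kappa_j$ at each vertex that changes
flavour $j$ into $i$. The generating functional $W[A,\Phi]$ of connected Green
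functions is invariant under the non-anomalous vector transformations
\begin{equation}
A\to e^{-i\eta}Ae^{i\eta}+ie^{-i\eta}\partial e^{i\eta},\qquad
\Phi\to e^{-i\eta}\Phi\,e^{i\eta}.
\label{gauge}
\end{equation}
In what follows $W$ is taken per unit volume.

Let $p$ and $n$ be future-directed null vectors in the $(x^0,x^3)$ plane, with
$p\cdot n=1$. Denote the flavour matrix units by $E_{ij}$. We switch on a
{\it target},
\begin{equation}
\Phi=\bar\Phi+i[\theta,\bar\Phi],\qquad\theta=t+t^\dagger,\qquad
t=e^{-ip\cdot x}\sum_ac_aE_{a0},
\label{target}
\end{equation}
and a {\it probe},
\begin{equation}
A_\alpha=n_\alpha\left(\xi Ke^{-i\lambda n\cdot x}
+\xi^*K^\dagger e^{i\lambda n\cdot x}\right),\qquad K=\sum_aE_{ra}.
\label{probe}
\end{equation}
The target creates a superposition of fermions $a$, together with an
antifermion $0$. The probe converts every $a$ into the same flavour $r$. Define
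$\M$ as the coefficient of $|\xi|^2$ in the part of $W$ that is bilinear in $c$
and $c^*$. It is a forward amplitude with $s=(p+\lambda n)^2=2\lambda$.

Only one cyclic order of the four insertions is allowed by flavour, namely
${\rm tr}(K\,t\,t^\dagger K^\dagger)$. The four external momenta and the momentum
transfer are spacelike or null, and are independent of $\lambda$. By (H2) their
squares lie below all thresholds. The crossed channel pairs $t$ with
$K^\dagger$. These insertions are not adjacent, so by (H1) there is no left-hand
cut. Hence $\M$ is analytic in $\lambda$, except on the positive axis above a
non-zero threshold. There, unitarity gives
\begin{equation}
{\rm Im}\,\M(s)=\frac12\sum_X(2\pi)^4\delta^4(p+\lambda n-P_X)\,
|{\cal A}_X|^2\ge0 .
\label{unit}
\end{equation}
The amplitude ${\cal A}_X$ describes the production, by target and probe, of a
state $X$ with flavour $r\bar0$. It is linear in the $c_a$.

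\subsection{The Ward identity for the probe}

The incoming probe is a pure gauge. To first order in $\xi$, it is removed by
eq.~(\ref{gauge}) with $\eta=(i\xi/\lambda)Ke^{-i\lambda n\cdot x}$. This
transformation generates three new terms.

\medskip
$\bullet$ The outgoing probe is rotated into the constant field
$(|\xi|^2/\lambda)\,n\,(KK^\dagger-K^\dagger K)$. The part
$KK^\dagger\propto E_{rr}$ shares no flavour with the target, and does not
contribute to a single valence loop.

$\bullet$ The background is rotated by
$\delta\Phi=(\xi/\lambda)e^{-i\lambda n\cdot x}\sum_a(\Phi_a-\Phi_r)E_{ra}$.

$\bullet$ The target is rotated by a term proportional to
$E_{r0}\sum_ac_a(\Phi_a-\Phi_0)$. This vanishes by eq.~(\ref{cond}).

\medskip\noindent
Therefore
\begin{equation}
\lambda\,\M(\lambda)=-G+R(\lambda).
\label{ward}
\end{equation}
The constant $G$ is the three-point function of the two target insertions with
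the field $A=nK^\dagger K$. The function $R$ is obtained from $\M$ by replacing
the incoming probe with the source $\delta\Phi=\sum_a(\Phi_a-\Phi_r)E_{ra}$, at the
same momentum.

By (H3), $\lambda\M\to-G$ on large circles. If the spectrum is discrete, the
circles are taken between the poles. The integral of $\M$ over such a circle
tends to $-2\pi iG$. Collapsing the contour on the positive axis, one finds
\begin{equation}
G=\frac1\pi\int_0^\infty d\lambda\;{\rm Im}\,\M
=\frac1{2\pi}\int_0^\infty ds\;{\rm Im}\,\M .
\label{adl}
\end{equation}
This is the current-algebra sum rule of ref.~\cite{adler}, without the negative
contribution of the crossed channel.

\subsection{The Ward identity for the target}

It remains to compute $G$. Put $A=nK^\dagger K$, so that $A_{ab}=n$ for all $a,b$,
and keep the terms of $W$ that are linear in $A$ and bilinear in $c,c^*$.

We may replace eq.~(\ref{target}) with $\Phi=e^{i\theta}\bar\Phi e^{-i\theta}$.
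The relevant part of the difference is a constant of second order in $\theta$.
It enters through the zero-momentum correlator of $\bar q\sla{n}q$ with
$\bar q\Gamma q$, which vanishes by invariance under boosts along $x^3$.

The transformation (\ref{gauge}) with $\eta=\theta$ now restores $\Phi=\bar\Phi$.
It turns $A$ into
\begin{equation}
B=A-\partial\theta-i[\theta,A]+\tfrac i2[\theta,\partial\theta]+\dots,
\end{equation}
where
\begin{equation}
-\partial\theta=ip\,(t-t^\dagger),\qquad
-i[\theta,A]=in\,(K^\dagger Kt-t^\dagger K^\dagger K),\qquad
\tfrac i2[\theta,\partial\theta]=-p\,[t,t^\dagger].
\end{equation}
The term of order $\theta^2A$ does not contribute, because the currents have no
vacuum expectation value. We need the parts of $W[B,\bar\Phi]$ that are cubic and
quadratic in $B$.

The cubic part contains $A$ once and $\partial\theta$ twice. It has the form
$n_\alpha p_\beta p_\gamma W^{\alpha\beta\gamma}(p)$, and by (H2) the tensor
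$W^{\alpha\beta\gamma}$ is a power series in $p$. Each term is thus linear in $n$
and at least quadratic in $p$. A boost multiplies $p$ by $e^y$ and $n$ by
$e^{-y}$, so no such term is invariant. The cubic part vanishes identically.

In the quadratic part, the $q^\mu q^\nu$ term of eq.~(\ref{pi}) drops out. Indeed,
$\partial\theta$ is orthogonal to its four-momentum because $p^2=0$, and $A$
carries only transverse momentum. What is left is
$\frac12\sum_{ij}\Pi_{ij}B_{ij}\cdot B_{ji}$. Pairing $-\partial\theta$ with
$-i[\theta,A]$ gives
\[
\sum_{a,b}\Pi_{a0}\,(c_ac_b^*+c_a^*c_b).
\]
Pairing $A$ with $\frac i2[\theta,\partial\theta]$ gives
$-\sum_{a,b}\Pi_{ab}\,c_ac_b^*$. Altogether,
\begin{equation}
G=\sum_{a,b}c_b^*c_a\left(\Pi_{a0}+\Pi_{b0}-\Pi_{ab}\right).
\label{G}
\end{equation}
The first two terms vanish because $\sum c_a=0$, and with them all reference to
the auxiliary flavours. Eqs.~(\ref{unit}), (\ref{adl}) and (\ref{G}) establish
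eq.~(\ref{main}).

\subsection{The $\rho$ parameter}

Choose four points with $\kappa=0$ and
\begin{equation}
m_a=(m_u,-m_u,m_d,-m_d),\qquad c_a=(1,1,-1,-1).
\label{four}
\end{equation}
The conditions (\ref{cond}) hold, and eq.~(\ref{delta}) shows that the left-hand
side of eq.~(\ref{main}) is $8\Delta(0)$. Hence
\begin{equation}
\delta\eps_1=\frac1{16\pi v^2}\int_0^\infty ds\;{\rm Im}\,\M(s)\ge0 .
\label{rho}
\end{equation}
Every intermediate state contributes with the same sign.

\section{The sum rule versus one-loop predictions}

For free fermions the two sides of eq.~(\ref{rho}) can be computed
independently. This tests the normalization, the sign and the absence of a
subtraction constant.

Start from the two-point function. Take the external polarization in the
Euclidean $(3,4)$ plane and average over its direction. Up to a constant, one gets
\begin{equation}
\Pi_{ab}=-4N\!\int\!\frac{d^4k}{(2\pi)^4}\,\Psi_a\cdot\Psi_b,\qquad
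\Psi_a=\frac{(m_a,\;k_\perp+\kappa_a)}{k_\parallel^2+(k_\perp+\kappa_a)^2+m_a^2}.
\end{equation}
The left-hand side of eq.~(\ref{main}) is then $4N$ times the integral of
$|\sum c_a\Psi_a|^2$, and is non-negative as required. For the choice
(\ref{four}) one has $\sum c_a\Psi_a=(0,2k_\perp h(k^2))$, where
\begin{equation}
h(\tau)=\frac1{\tau+m_u^2}-\frac1{\tau+m_d^2}.
\end{equation}
This gives Veltman's result \cite{velt},
\begin{equation}
\Delta(0)=\frac N{16\pi^2}\int_0^\infty d\tau\,\tau^2h^2
=\frac N{16\pi^2}\left[m_u^2+m_d^2
-\frac{2m_u^2m_d^2}{m_u^2-m_d^2}\log\frac{m_u^2}{m_d^2}\right].
\label{velt}
\end{equation}

Now consider the right-hand side, with $M\to0$. The state $X$ is a massless pair
with momenta $l$ and $\bar l$. Put $x=n\cdot\bar l$ and $k=p-\bar l$, so that
$\tau\equiv-k^2=s(1-x)$. There is one tree diagram for each $a$. Up to a phase,
\begin{equation}
{\cal A}=\sum_ac_am_a\,\bar u(l)\,\sla{n}\,
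\frac{\sla{k}+m_a}{k^2-m_a^2}\,v(\bar l)
=2\tau h(\tau)\;\bar u(l)\,\sla{n}\,v(\bar l).
\end{equation}
The spin sum of $|\bar u\sla{n}v|^2$ is $8x(1-x)$ and the phase space is
$dx/8\pi$. Thus
\begin{equation}
{\rm Im}\,\M=\frac{2N}\pi\int_0^1dx\,x(1-x)\,\tau^2h^2,\qquad
\int_0^\infty ds\;{\rm Im}\,\M=\frac N\pi\int_0^\infty d\tau\,\tau^2h^2 .
\end{equation}
Inserted in eq.~(\ref{rho}), this reproduces eq.~(\ref{velt}) for all $m_u$ and
$m_d$.

\section{Signs of the oblique parameters}

We return to arbitrary coupling and use the transverse momenta. Take any momenta
$\kappa_j$ and any complex numbers $z_j$. Place a copy of the four masses
(\ref{four}) at each $\kappa_j$, with coefficients $z_j(1,1,-1,-1)$. The conditions
(\ref{cond}) hold for each copy separately, and eq.~(\ref{main}) becomes
\begin{equation}
\sum_{j,l}z_l^*z_j\,\Delta\big(|\kappa_j-\kappa_l|^2\big)\ge0 .
\end{equation}
So $\Delta$ is a continuous, rotation-invariant, positive-definite function on
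the plane. By Bochner's theorem, such a function is the Fourier transform of a
finite non-negative measure. After the angular integration,
\begin{equation}
\Delta(Q^2)=\int_0^\infty d\mu(b)\,J_0(Qb),\qquad d\mu\ge0 .
\label{hankel}
\end{equation}
All the moments of $\mu$ are finite, since $\Delta$ is analytic at $Q^2=0$.
Expanding the Bessel function and using eq.~(\ref{eps}), one obtains
\begin{equation}
\boxed{\;\delta\eps_1=\frac1{v^2}\int d\mu\ge0,\qquad
\delta\eps_2=-\frac{g^2}{16}\int d\mu\;b^2\le0\;}
\label{signs}
\end{equation}
In particular $U=\pi\int d\mu\,b^2\ge0$.

Eq.~(\ref{hankel}) contains more than these two signs. The derivatives of $\Delta$
at the origin alternate in sign, and the Schwarz inequality gives
$\Delta'(0)^2\le2\Delta(0)\Delta''(0)$. Moreover, $|J_0|\le1$ implies
\begin{equation}
v^2\,\delta\eps_1\ge|\Delta(Q^2)|\qquad\mbox{for every }Q^2\ge0 .
\label{lower}
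\end{equation}
A calculation at any single Euclidean momentum, on the lattice for instance,
thus bounds $\delta\eps_1$ from below. It also follows that $\delta\eps_1$ vanishes
only if the charged and neutral self-energies coincide at all momenta. It cannot
be tuned to zero by a cancellation among resonances.

The results extend to any finite number of doublets. If the charged current
contains a unitary mixing matrix $V$, the unit norm of its rows and columns gives
\begin{equation}
\Delta=\sum_{i,j}|V_{ij}|^2\,\Delta(m_{u_i},m_{d_j}).
\end{equation}
Eqs.~(\ref{hankel})--(\ref{lower}) then hold for the sum. Doublets charged under
different gauge groups simply add.

Other choices of points give further inequalities. As an example, consider
$\Sigma(Q^2)=\Pi(m,-m;Q^2)-\Pi(m,m;Q^2)$. The points $(m,\kappa)$, $(-m,\kappa)$,
$(m,0)$, $(-m,0)$, with coefficients $(1,-1,-1,1)$, give
$\Sigma(Q^2)\le\Sigma(0)$ for every mass and every $Q^2\ge0$. This agrees with
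the behaviour argued to be plausible in ref.~\cite{acgr}. It is not needed below.

\section{Limit on the top mass}

To first order, the oblique corrections to the $W$ mass and to the effective
mixing angle are \cite{pt}
\begin{align}
\delta\log M_W&=\frac{\alpha}{2(c_w^2-s_w^2)}
\left[-\frac S2+c_w^2T+\frac{c_w^2-s_w^2}{4s_w^2}\,U\right],\\
\delta\seff&=\frac{\alpha}{c_w^2-s_w^2}\left[\frac S4-s_w^2c_w^2T\right].
\end{align}
The parameter $S$ cancels in the sum. By eq.~(\ref{signs}), the two remaining
terms have the same sign:
\begin{equation}
\D\equiv\log\frac{M_W}{M_W^{SM}}+\seff-\big(\seff\big)^{SM}
=\frac12\left(c_w^2\,\delta\eps_1-\delta\eps_2\right)\ge0 .
\label{D}
\end{equation}
Both signs in eq.~(\ref{signs}) are needed here.

The data, taken from ref.~\cite{gfit}, are listed in Table 1. The mixing angle is
the weighted mean of the LEP/SLD value $0.23150(16)$ and the hadron-collider
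value $0.23149(21)$. For the Standard Model I use the published
parametrizations in eqs.~(6), (7) and (9) of ref.~\cite{awr} (current arXiv
version) and in eq.~(3.6) and Table 3 of ref.~\cite{dub}. I set $M_H=125.13$ GeV
and $\Delta\alpha_{\rm lept}=0.0314977$. The predictions are shown in Table 2.

\begin{table}[ht]
\[
\begin{array}{|c||c|c|}\hline
\mbox{Source}&\mbox{Value}&\mbox{Error on }10^4\,\D\\ \hline\hline
M_W\ ({\rm GeV})&80.3625\pm0.0077&0.96\\ \hline
\seff&0.231496\pm0.000127&1.27\\ \hline
M_Z\ ({\rm GeV})&91.1879\pm0.0020&0.17\\ \hline
\Delta\alpha^{(5)}_{\rm had}&0.02758\pm0.00010&0.12\\ \hline
\alpha_s(M_Z)&0.1177\pm0.0009&0.04\\ \hline
\mbox{higher orders in }M_W&\pm4\ {\rm MeV}&0.50\\ \hline
\mbox{higher orders in }\seff&\pm4.3\cdot10^{-5}&0.43\\ \hline\hline
\mbox{total}&&1.74\\ \hline
\end{array}
\]
\caption{Inputs and error budget.}
\end{table}

\begin{table}[ht]
\[
\begin{array}{|c||c|c|c|}\hline
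m_t\ ({\rm GeV})&M_W^{SM}\ ({\rm GeV})&(\seff)^{SM}&10^4\,\D\\ \hline\hline
172.5&80.3560&0.231505&+0.72\\ \hline
176.0&80.3770&0.231401&-0.86\\ \hline
180.0&80.4013&0.231282&-2.68\\ \hline
\end{array}
\]
\caption{Standard Model predictions and the resulting central value of $\D$.}
\end{table}

Treating the errors as Gaussian and independent, one finds
\begin{equation}
10^4\,\D=0.72\pm1.74-0.454\left(\frac{m_t}{\rm GeV}-172.5\right).
\end{equation}
The inequality (\ref{D}) then gives the one-sided limit
\begin{equation}
m_t<180.4\ {\rm GeV}\qquad(95\%\ \mbox{confidence level}).
\label{limit}
\end{equation}
This is less precise than the Standard Model fit or the direct measurement. Its
interest is that it requires no knowledge of $S$, of the new masses or of the
strength of the new force. If the signs of $T$ and $U$ were free, the same two
observables would give no limit at all.

One can also insert the measured mass, $172.52\pm0.60$ GeV \cite{gfit}. At the
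same confidence level,
\begin{equation}
c_w^2\,\delta\eps_1+|\delta\eps_2|<7.2\cdot10^{-4},
\end{equation}
and in particular $T<0.12$. Since different doublets cannot cancel, this bound
applies to each of them separately. For comparison, the global fit with $U$ of
arbitrary sign gives $T=0.05\pm0.12$ \cite{gfit}.

These numbers assume that the new physics is described by $S$, $T$ and $U$, and
that isospin is broken only by Dirac masses of the type considered in section 2.
Majorana masses, mixing with vector-like fermions and isospin-violating
four-fermion operators built from currents are not covered. Neither are terms
of order $N^0$, whose size I have not bounded. They include the negative
logarithm in $\eps_1$ that appears when the Higgs couplings to $W$ and $Z$ are
reduced \cite{bbrv}. In a given model, such terms must be added to the
right-hand side of eq.~(\ref{D}).

\section{Conclusions}

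In a planar gauge theory with the usual Regge behaviour, current correlators at
different fermion masses and momenta obey the positive sum rule (\ref{main}).
The isospin-violating self-energy of a doublet is then the Fourier transform of
a non-negative measure. For any masses and any strength of the gauge
interaction,
\begin{equation}
\delta\eps_1\ge0,\qquad\delta\eps_2\le0 .
\end{equation}
These signs were known for weakly coupled doublets. At leading order in $1/N$,
they hold equally for QCD-like and walking technicolour.

Such doublets shift $\log M_W+\seff$ in the same direction as a heavier top
quark. The upper limit on $m_t$ from precision data therefore survives their
presence, and stands today at about 180 GeV. At finite $N$ the amplitude $\M$
acquires a left-hand cut, and $\Pi_{33}$ receives annihilation diagrams. Bounding
these two effects is the main step needed to extend the result beyond the
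planar limit.

\end{document}
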